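\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{\textbf{Decomposing cubic graphs: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Hoffmann-Ostenhof, Kaiser and Ozeki proved that a connected subcubic
  plane graph whose cycles are all separating decomposes into a
  spanning tree and a matching, and Ma recently removed the planarity
  assumption. We give a short proof of the general statement, and
  hence of the 3-Decomposition Conjecture.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs in this note are finite; parallel edges are allowed, but loops
are not. A graph is \emph{subcubic} if no vertex has degree more than
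$3$. To \emph{decompose} a graph into subgraphs is to partition its
edges among them. A matching or a $2$-regular subgraph may be empty.

Hoffmann-Ostenhof~\cite{Hof} conjectured that each connected cubic
graph decomposes into a spanning tree, a $2$-regular subgraph and a
matching. This \emph{3-Decomposition Conjecture} was verified for
hamiltonian graphs in~\cite{AJS}, for $3$-connected plane graphs
in~\cite{OY}, and for all plane graphs by Hoffmann-Ostenhof, Kaiser
and Ozeki~\cite{HKO}. In 2026, Ma~\cite{Ma} proved it in full.

A cycle $C$ of a connected graph $G$ is said to be \emph{separating}
when the deletion of $E(C)$ disconnects $G$. The main theorem
of~\cite{HKO} is the following statement for plane graphs. The general
form is due to Ma~\cite{Ma}, and our purpose is to give it a simpler
proof.

\begin{thm}\label{main}
  Let $G$ be a connected subcubic graph whose cycles are all
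  separating. Then $G$ has a spanning tree $T$ such that
  $E(G)\setminus E(T)$ is a matching.
\end{thm}

The plan of the proof is Ma's. Using Sch\"onberger's theorem on
perfect matchings, one finds a tree through all vertices of degree $2$
such that the remaining vertices are covered by disjoint cycles
(Theorem~\ref{t:frame}); a lemma on separating cycles then shows that
no such cycle occurs. The device of stopping an exchange at its first
contact with the tree is also due to Ma~\cite[Lemma~3.3]{Ma}.

What is new is the proof of Theorem~\ref{t:frame}, where nearly all
the work in~\cite{Ma} lies. There it is proved by induction on the
number of vertices of degree $2$, using two local reductions, separate
auxiliary graphs for the base and the step, four cases for restoring a
suppressed vertex, and a count of the vertices exposed by a matching.
Parallel edges are treated afterwards. We need none of these steps. We
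keep the graph fixed, let vertices of degree $2$ lie on the cycles or
stay uncovered, and take the tree as large as possible. If it misses a
vertex $s$ of degree $2$, we compare the cycles with a subgraph whose
only odd vertex outside the tree is $s$, and one symmetric difference
enlarges the tree. Sch\"onberger's theorem is the only result quoted
without proof.

As in~\cite{HKO}, the conjecture follows at once.

\begin{cor}\label{c:3dc}
  A connected cubic graph always decomposes into a spanning tree, a
  nonempty $2$-regular subgraph and a matching.
\end{cor}

\section{Preliminary lemmas}

By a \emph{$k$-vertex} we always mean a vertex of degree $k$ in the
whole graph $G$, even when a subgraph is under discussion. Two parallel
edges form a cycle. A graph is \emph{$2$-edge-connected} if it is
connected, has at least two vertices and has no bridge. The symmetric
difference of sets $A$ and $B$ is written $A\sd B$.

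We use the following classical form of Petersen's theorem; for the
version with parallel edges, see also~\cite[Theorem~2.1]{BIT}.

\begin{thm}[Sch\"onberger~\cite{Sch}]\label{t:sch}
  Each edge of a $2$-edge-connected cubic graph belongs to a perfect
  matching.
\end{thm}

\begin{lemma}\label{l:path}
  Let $r$ and $s$ be distinct $2$-vertices of a $2$-edge-connected
  subcubic graph $G$. Then some subgraph of $G$ contains every
  $3$-vertex and is the vertex-disjoint union of an $rs$-path and a
  $2$-regular graph.
\end{lemma}

\begin{proof}
  Add a new edge $e=rs$. The result is a subdivision of a
  $2$-edge-connected cubic graph $H$ in which $e$ is an edge. (No loop
  arises, since the other edge at its vertex would be a bridge.) By
  Theorem~\ref{t:sch}, some perfect matching of $H$ contains an edge at
  $r$ other than $e$. Its complement is a $2$-factor of $H$ containing
  $e$. Restore the subdividing vertices on this $2$-factor and delete
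  $e$.
\end{proof}

The next lemma is the only place where separating cycles play a real
part. It is essentially the subcubic case of a theorem of Borse and
Waphare (see~\cite[Theorem~2.2]{Ma}), and the extremal choice in its
proof is the standard one for non-separating cycles;
compare~\cite{TT}.

\begin{lemma}\label{l:sep}
  Let $G$ be a connected subcubic graph whose cycles are all
  separating, let $C$ be a cycle of $G$, and let $K$ be a component of
  $G-E(C)$. Then some vertex outside $K$ has degree at most $2$ in $G$.
\end{lemma}

\begin{proof}
  Suppose not, and choose $C$ and $K$ so that all vertices outside $K$
  are $3$-vertices and $|V(K)|$ is maximum. As $G$ is connected and $C$
  is separating, $C$ has an edge $xy$ with $x\in V(K)$ and
  $y\notin V(K)$. Let $L$ be the component of $G-E(C)$ containing $y$.
  A vertex of $L$ has degree $1$ in $L$ if it lies on $C$, and degree
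  $3$ otherwise. So $L$ contains a cycle or is a tree with two leaves
  on the path $C-x$. Either way, $L\cup(C-x)$ contains a cycle $C'$.
  This cycle uses neither $xy$ nor an edge of $K$. Hence one component
  of $G-E(C')$ contains both $K$ and $y$, contrary to the choice of $C$
  and $K$.
\end{proof}

\section{Growing a tree through the vertices of degree two}

The edges outside a spanning tree of a subcubic graph form a matching
exactly when no leaf of the tree is a $3$-vertex. We therefore grow a
tree without such leaves, keeping the $3$-vertices not yet reached on
disjoint cycles.

\begin{definition}
  A \emph{frame} of a subcubic graph $G$ is a pair $(T,Z)$ of
  vertex-disjoint subgraphs which together contain every $3$-vertex,
  where $Z$ is $2$-regular and $T$ is a tree with at least one edge
  whose leaves are all $2$-vertices.
\end{definition}

For simple graphs, the following is a reformulation
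of~\cite[Theorem~1.3]{Ma}.

\begin{thm}\label{t:frame}
  Let $G$ be a $2$-edge-connected subcubic graph with at least two
  $2$-vertices. Then $G$ has a frame $(T,Z)$ such that $T$ contains
  every $2$-vertex.
\end{thm}

\begin{proof}
  Lemma~\ref{l:path} provides a frame. Choose a frame $(T,Z)$ with
  $|V(T)|$ maximum, and suppose that a $2$-vertex $s$ lies outside $T$.
  Let $r$ be a leaf of $T$, and let $Y$ be the subgraph given by
  Lemma~\ref{l:path} for $r$ and $s$. We regard $Y$, $Z$ and paths as
  sets of edges, and put $D=Y\sd Z$.

  Of the two edges at $s$, exactly one is in $Y$, while none or both
  are in $Z$. So $s$ has degree $1$ in $D$. Every other vertex outside
  $T$ has even degree in both $Y$ and $Z$, and hence has degree $0$ or
  $2$ in $D$, because $G$ is subcubic. Thus, if we start at $s$ and
  follow the edges of $D$, we can neither stop nor repeat a vertex
  before we reach $T$. Let $t$ be the first vertex of $T$ reached, let
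  $Q\subseteq D$ be the $st$-path traversed, and put $Z'=Z\sd Q$.

  Consider a vertex $v$ outside $T$. If $v$ is not on $Q$, then $Z'$
  has the same edges at $v$ as $Z$. If $v$ is on $Q$, then $Q$ contains
  all edges of $D$ at $v$, so $Z'$ has the same edges at $v$ as
  $Z\sd D=Y$. Consequently, in $Z'$ the vertex $s$ has degree $1$,
  every other vertex outside $T$ has degree $0$ or $2$, and every
  $3$-vertex outside $T$ has degree $2$. Since $Z$ avoids $T$, the only
  edge of $Z'$ incident with a vertex of $T$ is the last edge of $Q$.

  It follows that $Z'$ is the vertex-disjoint union of an $st$-path $P$,
  which meets $T$ only in $t$, and a $2$-regular graph $Z''$, which
  avoids $T$. Each leaf of the tree $T\cup P$ is $s$ or a leaf of $T$.
  Hence $(T\cup P,Z'')$ is a frame with a larger tree, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  We use induction on $|V(G)|$, the one-vertex graph being trivial.
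  Suppose that $G$ has a bridge $b$. A non-separating cycle of a
  component of $G-b$ would be non-separating in $G$, so the induction
  hypothesis applies to both components. Their two trees, joined by
  $b$, form the required tree.

  We may thus assume that $G$ is $2$-edge-connected. Then all degrees
  are $2$ or $3$, and $G$ has a cycle $C$. By Lemma~\ref{l:sep}, there
  is a $2$-vertex, and there is a second one outside the component of
  $G-E(C)$ containing the first. Take a frame $(T,Z)$ as in
  Theorem~\ref{t:frame}. Deleting the edges of a cycle of $Z$ would
  leave $T$, and so all $2$-vertices, in one component, contrary to
  Lemma~\ref{l:sep}. Hence $Z$ is empty and $T$ is a spanning tree. As
  no $3$-vertex is a leaf of $T$, each vertex is incident with at most
  one edge outside $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:3dc}]
  Given a connected cubic graph $G$, take a maximal $2$-regular
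  subgraph $Z$ for which $G'=G-E(Z)$ is connected. The vertices of $Z$
  have degree $1$ in $G'$, so each cycle of $G'$ is disjoint from $Z$
  and, by maximality, is separating in $G'$. Theorem~\ref{main}
  decomposes $G'$ into a spanning tree and a matching. These cover at
  most two of the three edges at a leaf of the tree, so $Z$ is
  nonempty.
\end{proof}

We end with a remark that is not needed above. It is shown
in~\cite{HKO} that, when $G$ is plane and $2$-edge-connected, the tree
in Theorem~\ref{main} can be made to contain a given edge joining a
$2$-vertex to a $3$-vertex. Our argument gives this with no restriction
on $G$ or on the edge.

\begin{prop}
  In Theorem~\ref{main}, the tree $T$ can be chosen to contain any
  prescribed edge $f$ of $G$.
\end{prop}

\begin{proof}
  The subgraph in Lemma~\ref{l:path} can be required to contain $f$.
  Indeed, let $f'$ be the edge of $H$ whose subdivision contains $f$.
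  Subdivide $e$ and $f'$ once each, join the two new vertices, and
  apply Theorem~\ref{t:sch} to the joining edge. This yields a perfect
  matching of $H$ avoiding both $e$ and $f'$.

  In the proof of Theorem~\ref{t:frame}, consider only frames with $f$
  in $T\cup Z$, and choose $Y$ to contain $f$. If $f\in Z$, then
  $f\notin D$ and so $f\in Z'$; thus the larger frame again contains
  $f$. In the proof of Theorem~\ref{main}, the reduction at a bridge
  preserves the requirement, and otherwise $Z$ is empty, so
  $f\in E(T)$.
\end{proof}

Two edges cannot be prescribed in general. In $K_4$ minus an edge,
every cycle is separating and the matching has to be perfect, so the
tree never contains both edges at a $2$-vertex.

\end{document}
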